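\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
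\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}

\title{A Short Proof of the Phase Transition\\ in Phase-Only Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In phase-only compressed sensing, a structured unit vector $\bx$ is observed through $\bz=\sign(\bPhi\bx)$ for a complex matrix $\bPhi$, and is estimated by basis pursuit on a linearized system. For Gaussian $\bPhi$, Chen, Lai and Maleki located the number of measurements at which this estimator passes from failure to success. The linearized matrix is not Gaussian, and most of their proof analyzes the auxiliary problems that the Gaussian min-max theorem produces for it. This paper gives a short proof that needs no such analysis. Success and failure are each certified by a Lipschitz function of the matrix that is invariant under rotations of the measurement space. We show that, after a rescaling, replacing the matrix by an i.i.d.\ Gaussian one changes the mean of \emph{any} such function by at most $2/\sqrt{\pi}$ times its Lipschitz constant. Gordon's classical inequality and one concentration bound then give the full theorem, with better constants and with no closedness assumption on the descent cone.
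\end{abstract}

\section{Introduction}

\subsection{Main Challenges}
Phase-only compressed sensing (PO-CS) is the complex counterpart of 1-bit compressed sensing \cite{boufounos,jacques}. One is given $\bPhi\in\mathbb{C}^{m\times n}$ and the phases $\bz=\sign(\bPhi\bx)$ of a real signal $\bx\in\Sph^{n-1}$, where $\sign(c)=c/|c|$ acts entrywise and $\sign(0)=1$. The vector $\diag(\bar{\bz})\bPhi\bx$ is real and nonnegative. Hence the real $(m+1)\times n$ matrix
\begin{align}\label{eq:Az}
\bA_{\bz}:=\begin{bmatrix}\frac1m\Re(\bz^*\bPhi)\\[2pt] \frac{1}{\sqrt m}\Im(\diag(\bar{\bz})\bPhi)\end{bmatrix}
\qquad\text{satisfies}\qquad \bA_{\bz}\bx=\frac{\|\bPhi\bx\|_1}{m}\,\be_1 .
\end{align}
Given a norm $f$ suited to the structure of $\bx$, this suggests the estimator
\begin{align}\label{eq:bp}
\hat{\bx}\in\arg\min\{f(\bu):\bA_{\bz}\bu=\be_1\},\qquad \bx^\sharp=\hat{\bx}/\|\hat{\bx}\|_2 .
\end{align}

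Jacques and Feuillen \cite{jacques} used a restricted isometry argument to prove that a linearization of this kind recovers a fixed signal exactly. Uniform and instance optimal guarantees followed in \cite{chenng,chenngscarlett}. These works determine a sufficient $m$ up to constant or logarithmic factors. The sharp threshold was found by Chen, Lai and Maleki \cite{clm}. Let $\calT_f(\bx)$ be the descent cone of $f$ at $\bx$, let $\bQ_{\bx}=\bI_n+(\sqrt{\pi/2}-1)\bx\bx^\top$, and set
\begin{align}\label{eq:zeta}
\zeta_{\rm PO}(\bx;f):=\Bigg[\E\sup_{\substack{\bu\in\calT_f(\bx)\\ \|\bQ_{\bx}\bu\|_2=1}}\big\langle(\bI_n-\bx\bx^\top)\bh,\bu\big\rangle\Bigg]^2,\qquad \bh\sim\calN(0,\bI_n).
\end{align}
Their main result \cite[Thm.~1]{clm} concerns complex Gaussian $\bPhi$ and $t\in[17/m,c]$, where $c$ is an absolute constant. It says that $\bx^\sharp=\bx$ when $m\ge(1+t)\zeta_{\rm PO}$ and that $\bx^\sharp\ne\bx$ when $m\le(1-t)\zeta_{\rm PO}$, each with probability at least $1-14\exp(-mt^2/289)$.

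The difficulty is visible in (\ref{eq:Az}). The matrix $\bA_{\bz}$ always maps $\bx$ onto the axis $\be_1$, so in a basis that starts with $\bx$, its first column is far from Gaussian. The proof in \cite{clm}, which is the only one we know of, carries this column through the Gaussian min-max theorem as an additive term. This produces one auxiliary problem for success and one for failure. Both involve a random norm that has to be controlled uniformly over the cone. That step takes three tail bounds, and the remaining supremum takes a fourth. For an i.i.d.\ Gaussian matrix none of this work is needed, so we ask:
\[
\textit{Can $\bA_{\bz}$ simply be replaced by an i.i.d.\ Gaussian matrix?}
\]

\subsection{Our Contributions}
We show that it can, once it is rescaled by $\bQ_{\bx}^{-1}$. Rotating the measurement space $\R^{m+1}$ changes neither the conditions for recovery nor the law of the $n-1$ Gaussian columns. The \emph{direction} of the exceptional column is therefore irrelevant, and only its \emph{length} matters. After rescaling, this length is typically $\sqrt m+O(1)$, just like the length of a standard Gaussian vector in $\R^{m+1}$. Lemma~\ref{lem:replace} makes this precise with one second-moment calculation, which serves both sides of the transition and replaces the analysis of the auxiliary problems.

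The resulting Theorem~\ref{thm:main} contains \cite[Thm.~1]{clm}. It allows every $t\in(0,1]$ and improves $14\exp(-mt^2/289)$ to $e^2\exp(-mt^2/64)$. It also holds for every norm and for every choice of minimizer in (\ref{eq:bp}).

The other ingredients are known. The matrix $\bQ_{\bx}$, the two min-max conditions and the description of the columns of $\bA_{\bz}$ are taken from \cite{clm}, and we reprove what we use. For Gaussian matrices, combining Gordon's inequality \cite{gordon85,gordon88} with concentration is standard. See \cite{crpw} for the success side, and \cite{amelunxenlotz,oymaktropp} for the primal and dual conditions together. Rotating a Gaussian column onto a coordinate axis is the first step of the classical bidiagonalization of Gaussian matrices \cite{silverstein}. What we add is the reduction of PO-CS to the Gaussian case, together with a direct argument for strict failure.

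\subsection{Notation}
A \emph{standard Gaussian} vector or matrix has i.i.d.\ $\calN(0,1)$ entries, and a \emph{complex Gaussian} one has independent standard Gaussian real and imaginary parts. Coordinate vectors in any dimension are written $\be_j$, and $a_+=\max\{a,0\}$. Lipschitz constants refer to the Euclidean norm for vectors and the Frobenius norm for matrices. The descent cone
\[
\calT_f(\bx)=\{\bu\in\R^n: f(\bx+\tau\bu)\le f(\bx)\text{ for some }\tau>0\}
\]
is convex, contains $-\bx$, and is unchanged when $\bx$ is multiplied by a positive scalar. The Gaussian width of a set $\calU$ is $\omega(\calU)=\E\sup_{\bu\in\calU}\bg^\top\bu$ with $\bg$ standard Gaussian. The numbers $\mu_k=\omega(\Sph^{k-1})=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$ satisfy $\mu_m\mu_{m+1}=m$, and $\mu_k\le\sqrt k$ by Jensen's inequality. Thus
\begin{align}\label{eq:sphere}
\sqrt m\le\omega(\Sph^m)\le\sqrt{m+1}\le\sqrt m+\tfrac12 .
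\end{align}
We use Gaussian concentration in the following form \cite[Thm.~5.6]{blm}: if $\varphi$ is $1$-Lipschitz and $\bg$ is standard Gaussian, then
\begin{align}\label{eq:conc}
\Prob\big(\varphi(\bg)\le\E\varphi(\bg)-s\big)\le e^{-s^2/2}\qquad\text{for all }s\ge0 .
\end{align}

\subsection{Structure of the Paper}
Section~\ref{sec:main} states three lemmas and derives the theorem from them, and Section~\ref{sec:conclusion} concludes. The lemmas are proved in Appendix~\ref{app}. This includes the case of Gordon's inequality that we need, so the argument rests only on (\ref{eq:conc}), Gaussian integration by parts and the separating hyperplane theorem.

\section{Phase Transition}\label{sec:main}
From now on $\bPhi$ is complex Gaussian. For an orthogonal matrix $\bP$, replacing $(\bPhi,\bx,f)$ by $(\bPhi\bP^\top,\bP\bx,f\circ\bP^\top)$ preserves the law of $\bPhi$, the value of (\ref{eq:zeta}), and the success or failure of (\ref{eq:bp}). We may therefore assume that $\bx$ is the first coordinate vector, so that $\bQ_{\bx}=\diag(\sqrt{\pi/2},1,\dots,1)$. Put
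\[
\bB:=\sqrt m\,\bA_{\bz}\bQ_{\bx}^{-1},\qquad \calS:=\big(\bQ_{\bx}\calT_f(\bx)\big)\cap\Sph^{n-1},
\]
and for $\bM\in\R^{(m+1)\times n}$ define
\[
\alpha(\bM):=\inf_{\bw\in\calS}\ \sup_{\bv\in\Sph^m}\bv^\top\bM\bw,\qquad
\beta(\bM):=\inf_{\bv\in\Sph^m}\ \sup_{\bw\in\calS}\bv^\top\bM\bw .
\]
Our first lemma is deterministic. It strengthens \cite[Lem.~1]{clm} and is proved in Appendix~\ref{app:cert}.

\begin{lem}[Certificates]\label{lem:cert}
Suppose that $\bPhi\bx\ne0$, as is the case almost surely.
\begin{itemize}
\item If $\alpha(\bB)>0$, then every minimizer in (\ref{eq:bp}) gives $\bx^\sharp=\bx$.
\item If $\beta(\bB)>0$, then every minimizer in (\ref{eq:bp}) gives $\bx^\sharp\ne\bx$.
\end{itemize}
\end{lem}

For a Gaussian matrix, the means of $\alpha$ and $\beta$ are bounded below by a classical consequence of \cite[Thm.~1.4]{gordon85}. Its standard proof is recalled in Appendix~\ref{app:gordon}.

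\begin{lem}[Gordon]\label{lem:gordon}
If $\calU\subset\Sph^{p-1}$ and $\calV\subset\Sph^{q-1}$ are nonempty and $\bG\in\R^{q\times p}$ is standard Gaussian, then
\[
\E\inf_{\ba\in\calU}\sup_{\bb\in\calV}\bb^\top\bG\ba\ \ge\ \omega(\calV)-\omega(\calU).
\]
\end{lem}

The next lemma is the main step. It passes from a Gaussian matrix to $\bB$, and involves neither the norm $f$ nor any min-max structure. See Appendix~\ref{app:replace} for the proof.

\begin{lem}[Gaussian replacement]\label{lem:replace}
Let $F:\R^{(m+1)\times n}\to\R$ be $1$-Lipschitz, and suppose that $F(\bU\bM)=F(\bM)$ for all $\bM$ and all orthogonal $\bU$. Let $\bG\in\R^{(m+1)\times n}$ be standard Gaussian. Then
\[
\big|\E F(\bB)-\E F(\bG)\big|\le\frac{2}{\sqrt\pi},\qquad\text{and}\qquad
\Prob\big(F(\bB)\le\E F(\bB)-s\big)\le e^{-s^2/2}\quad\text{for all }s\ge0 .
\]
\end{lem}

We can now state and prove the phase transition.

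\begin{theorem}\label{thm:main}
Let $\bPhi\in\mathbb{C}^{m\times n}$ be complex Gaussian, let $\bx\in\Sph^{n-1}$ be fixed, and let $f$ be any norm on $\R^n$. Write
\[
\zeta=\zeta_{\rm PO}(\bx;f),\qquad d=\big|\sqrt m-\sqrt\zeta\big|,\qquad \eta=\exp\big(-\tfrac12(d-2)_+^2\big).
\]
\begin{itemize}
\item If $m\ge\zeta$, then with probability at least $1-\eta$ every minimizer in (\ref{eq:bp}) gives $\bx^\sharp=\bx$.
\item If $m\le\zeta$, then with probability at least $1-\eta$ every minimizer in (\ref{eq:bp}) gives $\bx^\sharp\ne\bx$.
\end{itemize}
Moreover, if $t\in(0,1]$ and either $m\ge(1+t)\zeta$ or $m\le(1-t)\zeta$, then
\begin{align}\label{eq:rate}
\eta\le e^2\exp\Big(-\frac{mt^2}{64}\Big)\le14\exp\Big(-\frac{mt^2}{289}\Big).
\end{align}
\end{theorem}

\begin{proof}
Substituting $\bw=\bQ_{\bx}\bu$ in (\ref{eq:zeta}) gives $\sqrt\zeta=\E\sup_{\bw\in\calS}\sum_{j\ge2}h_jw_j$, since this expectation is nonnegative. Restoring the term $h_1w_1$ cannot decrease the expectation, by Jensen's inequality in $h_1$, and increases it by at most $\E|h_1|$. Hence
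\begin{align}\label{eq:width}
\sqrt\zeta\le\omega(\calS)\le\sqrt\zeta+\sqrt{2/\pi}.
\end{align}
Apply Lemma~\ref{lem:gordon} to a standard Gaussian $\bG\in\R^{(m+1)\times n}$ and to its transpose. By (\ref{eq:sphere}) and (\ref{eq:width}),
\begin{align*}
\E\alpha(\bG)&\ge\omega(\Sph^m)-\omega(\calS)\ge\sqrt m-\sqrt\zeta-\sqrt{2/\pi},\\
\E\beta(\bG)&\ge\omega(\calS)-\omega(\Sph^m)\ge\sqrt\zeta-\sqrt m-1/2 .
\end{align*}
Both $\alpha$ and $\beta$ are $1$-Lipschitz, because each map $\bM\mapsto\bv^\top\bM\bw$ is. Both are invariant under $\bM\mapsto\bU\bM$, because $\bv$ ranges over the whole sphere. Take $F=\alpha$ for the first assertion and $F=\beta$ for the second. We may assume $d>2$, since otherwise $\eta=1$. Lemma~\ref{lem:replace} gives
\[
\E F(\bB)\ge d-\sqrt{2/\pi}-2/\sqrt\pi\ge d-2,\qquad\text{and hence}\qquad \Prob\big(F(\bB)\le0\big)\le\eta .
\]
Both assertions now follow from Lemma~\ref{lem:cert}.

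Finally, either hypothesis of (\ref{eq:rate}) implies $|m-\zeta|\ge\frac t2\max\{m,\zeta\}$. Dividing by $\sqrt m+\sqrt\zeta$ gives $d\ge t\sqrt m/4$. Since $d^2\le2(d-2)_+^2+8$, we obtain $\eta\le\exp(2-d^2/4)\le e^2\exp(-mt^2/64)$.
\end{proof}

\begin{rem}
The cone $\bQ_{\bx}\calT_f(\bx)$ is the descent cone at $\bx$ of the norm $f_{\bx}=f\circ\bQ_{\bx}^{-1}$. So $\alpha(\bG)$ and $\beta(\bG)$ are the certificates for linear compressed sensing with the norm $f_{\bx}$ and $m+1$ Gaussian measurements. The thresholds of the two problems were shown to nearly agree in \cite[Prop.~1]{clm} by comparing their formulas. Lemma~\ref{lem:replace} explains this agreement at the level of the matrices.
\end{rem}

\begin{rem}
The conditions in \cite[Lem.~1]{clm} assume that $\calT_f(\bx)$ is closed, in order to apply \cite[Prop.~3.8]{oymaktropp}. Dropping this assumption matters for low-rank recovery. For $\bX=\be_1\be_1^\top\in\R^{2\times2}$, the nuclear norm of $\bX+\tau(\be_1\be_2^\top-\varepsilon\bX)$ equals $\sqrt{(1-\tau\varepsilon)^2+\tau^2}$. Thus $\be_1\be_2^\top-\varepsilon\bX$ lies in the descent cone for every $\varepsilon>0$, but not for $\varepsilon=0$.
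\end{rem}

\section{Conclusion}\label{sec:conclusion}
We have reproved the phase transition theorem of Chen, Lai and Maleki by reducing it to the case of an i.i.d.\ Gaussian matrix. Up to a rotation of the measurements, the rescaled PO-CS matrix differs in law from a Gaussian matrix only in the length of one column. This difference moves the expected certificates by at most $2/\sqrt\pi$, and both sides of the transition then follow as they do for linear measurements.

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:cert}}\label{app:cert}
By (\ref{eq:Az}), the only multiple of $\bx$ that is feasible in (\ref{eq:bp}) is $\bx^\star=m\bx/\|\bPhi\bx\|_1$. So $\bx^\sharp=\bx$ if and only if $\hat{\bx}=\bx^\star$. Write $\calT=\calT_f(\bx)=\calT_f(\bx^\star)$.

If $\alpha(\bB)>0$, then $\calT\cap\ker\bA_{\bz}=\{0\}$. For any minimizer $\hat{\bx}$, the vector $\hat{\bx}-\bx^\star$ lies in this intersection, so $\hat{\bx}=\bx^\star$.

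If $\beta(\bB)>0$, then $\be_1$ lies in the convex cone $\bA_{\bz}\calT$. Indeed, if it did not, there would be a unit vector $\bv$ with $\bv^\top\bA_{\bz}\bu\le\bv^\top\be_1$ for all $\bu\in\calT$. (In finite dimensions, this non-strict separation does not require closedness.) Scaling $\bu$ would give $\bv^\top\bA_{\bz}\bu\le0$ on $\calT$, and hence $\beta(\bB)\le0$. We can therefore choose $\bu\in\calT$ with $\bA_{\bz}\bu=\be_1$, and $\tau>0$ with $f(\bx^\star+\tau\bu)\le f(\bx^\star)$. The point $(\bx^\star+\tau\bu)/(1+\tau)$ is feasible, and its $f$-norm is at most $f(\bx^\star)/(1+\tau)<f(\bx^\star)$. So $\bx^\star$ is not a minimizer. \qed

\subsection{Proof of Lemma \ref{lem:gordon}}\label{app:gordon}
This is the usual interpolation argument \cite{kahane}, with the smoothing used in \cite{peccatiturchi}. Replacing $\calU$ and $\calV$ by finite $\varepsilon$-nets changes each side by at most a constant (depending on $p,q$) times $\varepsilon$. So we may assume $\calU=\{\ba_i\}_{i\le I}$ and $\calV=\{\bb_j\}_{j\le J}$. With $\bG$, $\gamma\in\R$, $\bg\in\R^q$ and $\bh\in\R^p$ independent and standard Gaussian, let $X_{ij}=\bb_j^\top\bG\ba_i+\gamma$ and $Y_{ij}=\bg^\top\bb_j-\bh^\top\ba_i$. The claim is that $\E\min_i\max_jX_{ij}\ge\E\min_i\max_jY_{ij}$. The covariance difference
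\[
D_{ij,kl}:=\E X_{ij}X_{kl}-\E Y_{ij}Y_{kl}=(1-\ba_i^\top\ba_k)(1-\bb_j^\top\bb_l)
\]
is nonnegative, and it vanishes when $i=k$. For $\lambda>0$ and $y\in\R^{I\times J}$, put $Z_i=\sum_je^{\lambda y_{ij}}$ and
\[
\Psi(y)=-\frac1\lambda\log\sum_iZ_i^{-1},\qquad\text{so that}\qquad \partial_{ij}\Psi(y)=\frac{e^{\lambda y_{ij}}Z_i^{-2}}{\sum_kZ_k^{-1}} .
\]
The function $\Psi$ has bounded first and second derivatives and is within $\lambda^{-1}\log(IJ)$ of $\min_i\max_jy_{ij}$. For $k\ne i$, increasing $y_{kl}$ decreases the denominator above and leaves the numerator unchanged, so $\partial_{kl}\partial_{ij}\Psi\ge0$. With $W_\theta=\sqrt\theta X+\sqrt{1-\theta}\,Y$, Gaussian integration by parts gives
\[
\frac{\rm d}{{\rm d}\theta}\E\Psi(W_\theta)=\frac12\sum_{i,j,k,l}D_{ij,kl}\,\E\,\partial_{kl}\partial_{ij}\Psi(W_\theta)\ge0,\qquad 0<\theta<1 .
\]
Hence $\E\Psi(X)\ge\E\Psi(Y)$, and letting $\lambda\to\infty$ proves the claim. \qed

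\subsection{Proof of Lemma \ref{lem:replace}}\label{app:replace}

\paragraph{The columns of $\bB$:}
This step is the observation of \cite[Lem.~3]{clm}. Let $\bphi_1,\dots,\bphi_n$ be the columns of $\bPhi$, so that $\bz=\sign(\bphi_1)$, and let $\bpsi_j=\diag(\bar{\bz})\bphi_j$. The $j$-th column of $\sqrt m\bA_{\bz}$ consists of the scalar $m^{-1/2}\sum_i\Re(\bpsi_j)_i$ followed by the vector $\Im\bpsi_j$. The entries of $\bpsi_1$ are the moduli of those of $\bphi_1$. Conditionally on $\bphi_1$, the matrix $[\bpsi_2\ \cdots\ \bpsi_n]$ is complex Gaussian, because $\diag(\bar{\bz})$ is unitary. Therefore
\[
\bB=[\,\rho\be_1\ \ \bH\,],\qquad \rho=\sqrt{\frac{2}{\pi m}}\,\|\bphi_1\|_1,
\]
where $\bH\in\R^{(m+1)\times(n-1)}$ is standard Gaussian and independent of $\bphi_1$. The modulus of each entry of $\bphi_1$ has mean $\sqrt{\pi/2}$ and second moment $2$, so $\E\rho=\sqrt m$ and $\E\rho^2=m-1+4/\pi$.

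\paragraph{Comparing the means:}
For $\ba\in\R^{m+1}$, let $R(\ba)=\E F([\,\ba\ \ \bH\,])$. This function is $1$-Lipschitz. It is also radial: for orthogonal $\bU$, the matrices $\bU\bH$ and $\bH$ have the same law, so
\[
R(\bU\ba)=\E F([\,\bU\ba\ \ \bU\bH\,])=R(\ba).
\]
Let $\bg\in\R^{m+1}$ be standard Gaussian and independent of $\rho$. Then $\E F(\bB)=\E R(\rho\be_1)$ and $\E F(\bG)=\E R(\bg)=\E R(\|\bg\|_2\be_1)$. Since $\E\|\bg\|_2\ge\sqrt m$ by (\ref{eq:sphere}),
\[
\big|\E F(\bB)-\E F(\bG)\big|^2\le\E\big(\rho-\|\bg\|_2\big)^2
=\Big(m-1+\frac4\pi\Big)+(m+1)-2\sqrt m\,\E\|\bg\|_2\le\frac4\pi .
\]

\paragraph{Concentration:}
Since $\|\cdot\|_1\le\sqrt m\,\|\cdot\|_2$ on $\mathbb{C}^m$, the variable $\rho$ is a $1$-Lipschitz function of $\bphi_1$. Hence $F(\bB)=F([\,\rho\be_1\ \ \bH\,])$ is a $1$-Lipschitz function of the standard Gaussian vector $(\Re\bphi_1,\Im\bphi_1,\bH)$, and (\ref{eq:conc}) gives the tail bound. \qed

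\end{document}
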